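# A short proof of the sticky Furstenberg theorem in ℝ³ and the sticky Kakeya theorem in ℝ⁴

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zakharov recently proved a sharp Furstenberg estimate for sticky tubes in $\mathbb R^3$ and the Kakeya estimate for sticky tubes in $\mathbb R^4$, both under convex Wolff axioms. We prove both at full strength by one argument. Apart from textbook facts, the only input is the one-dimensional ABC sum-product theorem of Orponen and Shmerkin.

## 1. Introduction

We consider $\delta$-tubes in $\mathbb R^{n+1}$ around segments $\{(p+zv,z):|z|\le1\}$, where $L=(p,v)\in\mathbb R^{2n}$ is bounded. A shading $Y(T)$ is a union of dyadic $\delta$-cubes meeting $T$, and $|\cdot|_\delta$ is the covering number. Let $\mathbb T$ be a family of tubes with two properties.

* **Regularity.** For $T\in\mathbb T$ and $\delta\le\varrho\le1$, the $\varrho$-tube around $T$ contains between $\delta^{\eta}(\varrho/\delta)^{nt}$ and $\delta^{-\eta}(\varrho/\delta)^{nt}$ members of $\mathbb T$.
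* **Convex Wolff axiom.** Each convex set $W$ contains at most $\delta^{-\eta}|W|^t\,\#\mathbb T$ members of $\mathbb T$.

**Theorem 1** (Wang–Zakharov [WZk, Theorems 1.1 and 1.2]). *For every $\varepsilon>0$ there is $\eta>0$, depending also on $s,t$, such that the following hold for small $\delta$.*

**(F)** *Let $n=2$, $0<s\le1$, $0<t\le2$ and $M=\max_T|Y(T)|_\delta$. Suppose that $|Y(T)\cap B_\varrho|_\delta\le\delta^{-\eta}\varrho^s|Y(T)|_\delta$ for all balls of radius $\varrho\in[\delta,1]$, and that $\sum_T|Y(T)|_\delta\ge\delta^\eta M\,\#\mathbb T$. Then*
$$\Big|\bigcup Y(T)\Big|_\delta\ge\delta^{\varepsilon}M\delta^{-\min(2t,\,t+s,\,2)}.$$

**(K)** *Let $n=3$ and $t=1$. If $\sum|Y(T)|\ge\delta^\eta\sum|T|$, then $|\bigcup Y(T)|\ge\delta^\varepsilon$.*

### Previous work

The planar Furstenberg estimate is due to Orponen–Shmerkin [OS] in the sticky case and to Ren–Wang [RW] in general. Wang–Zahl [WZ] proved the sticky Kakeya theorem in $\mathbb R^3$, following ideas of Katz, Łaba and Tao [KLT, T]. Rai Choudhuri [RC] obtained dimension $13/4$ for sticky Kakeya sets in $\mathbb R^4$.

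OpenAI has announced proofs of the Kakeya set conjecture in $\mathbb R^4$ [O1] and, through local smoothing, in all dimensions [O2]. Theorem 1 does not assume separated directions, and the only proof of it that I know is in [WZk].

That proof treats (F) and (K) separately, in five and three main cases, with further linear, nonlinear, quadratic and nonquadratic subcases. Besides the ABC theorem, it uses the Ren–Wang theorem, new radial projection theorems in $\mathbb R^2$ and $\mathbb R^3$, Kaufman's theorem, the asymmetric Balog–Szemerédi–Gowers theorem, Plünnecke–Ruzsa, and a structure theorem for regular sets.

### What is new

The contribution is the proof. It quotes no lemma of [WZk], and of the tools just listed it quotes only the ABC theorem. There are four simplifications.

1. One statement about two lines observed at two times (Lemma 5.1) gives every additive relation we need.
2. Two short consequences of ABC (Lemmas 3.3 and 3.4) replace the projection theorems and sumset inequalities.
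3. The grain direction is chosen to minimize an entropy. This replaces the structure theorem.
4. Cramer's rule handles all grains of codimension one at once (§8), with no linear or quadratic case distinctions.

The self-similar reduction and the idea of grains come from [KLT, T, WZ, OS], and the use of entropy across scales from [HS]. The particular additive relations we use correspond to the $V$-, $W$- and $\Pi$-tuples of [WZk]. Applying ABC separately to a fibre and a quotient is also an idea from [WZk], as is the use here of the high-low method of [GSW]. Our proof uses compactness and gives no explicit $\eta$.

### The input

A nonempty set $\mathsf B\subset\delta\mathbb Z$ is a $(\delta,\beta,K)$-set if every interval of radius $\varrho\in[\delta,1]$ contains at most $K\varrho^\beta\#\mathsf B$ of its points.

**ABC theorem** [OS, Theorem 1.7]. *Let $0<\beta\le\alpha<1$ and $\alpha-\beta<\gamma\le1$. There is $\theta>0$ such that the following holds for small $\delta$. Let $\mathsf A,\mathsf B\subset\delta\mathbb Z\cap[0,1]$ and $\mathsf C\subset\delta\mathbb Z\cap[1,2]$. Suppose that $\#\mathsf A\le\delta^{-\alpha}$, that $\mathsf B$ is a $(\delta,\beta,\delta^{-\theta})$-set, and that $\mathsf C$ is a $(\delta,\gamma,\delta^{-\theta})$-set. Then there is $c\in\mathsf C$ such that*
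$$|\{a+cb:(a,b)\in G\}|_\delta\ge\delta^{-\theta}\#\mathsf A\quad\text{whenever } G\subset\mathsf A\times\mathsf B,\ \ \#G\ge\delta^{\theta}\#\mathsf A\,\#\mathsf B .$$

### A common formulation

Call $\mathcal L\subset(\delta\mathbb Z)^{2n}$ **$(t,K)$-sticky** if
$$|\mathcal L\cap B_\beta\cap N_\alpha V|_\alpha\le K(\beta/\alpha)^{kt}$$
whenever $\delta\le\alpha\le\beta\le1$, $B_\beta$ is a $\beta$-ball, and $V$ is a translate of $U\times U$ for a $k$-dimensional subspace $U\subset\mathbb R^n$, $1\le k\le n$. Here $N_\alpha$ denotes the $\alpha$-neighbourhood.

**Theorem 2.** *Assume either*

* **(F)** $n=2$, $0<s\le1$, $0<t\le2$, $\kappa_0=\max(0,t-s,2t-2)$, *or*
* **(K)** $n\le3$, $s=t=1$, $\kappa_0=0$.

*For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for small dyadic $\delta$. Let $\mathcal L$ be a $(t,\delta^{-\eta})$-sticky subset of a fixed ball. For $L\in\mathcal L$, let $Y(L)$ be a set of $\delta$-grid points within $O(\delta)$ of the segment $L$. Suppose that*
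$$\#(Y(L)\cap B_\varrho)\le\delta^{-\eta}\varrho^sM\quad(\delta\le\varrho\le1),\qquad \sum_L\#Y(L)\ge\delta^\eta M\,\#\mathcal L .$$
*Then $\#\bigcup Y(L)\ge\delta^{\kappa_0+\varepsilon}M\,\#\mathcal L$.*

*Theorem 2 implies Theorem 1.* Round the axes of the tubes to the grid. At most $\delta^{-O(\eta)}$ tubes share an axis, and we keep the one with the largest shading. Then $\#\mathcal L=\delta^{-nt+O(\eta)}$.

Each point of $\mathcal L\cap B_\beta\cap N_\alpha V$ has at least $\delta^\eta(\alpha/\delta)^{nt}$ tubes of $\mathbb T$ within $O(\alpha)$. All these tubes lie in one convex set of volume $O(\alpha^{n-k}\beta^k)$. The Wolff axiom therefore shows that $\mathcal L$ is $(t,\delta^{-O(\eta)})$-sticky. Apply Theorem 2, with $M=\delta^{-1}$ in case (K). ∎

## 2. Entropy

We use Hrushovski's coarse dimension [H], as in [BB, §2]. It lets us treat a typical element of a large finite set as a random variable, and it replaces the usual pigeonholing.

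Work in a nonprincipal ultrapower, over $\mathbb N$, of the usual universe of analysis (say $V_{\omega+\omega}$, with a well-ordering so that choices are definable). First-order statements transfer to it. Countably many first-order conditions have a common solution if every finite subfamily does (*saturation*). Exponents and entropies will always be ordinary real numbers.

Fix an infinitesimal power of two $\delta$. The *size* of a finite set $S$ of the ultrapower is the standard part of $\log_{1/\delta}\#S$. For a finite tuple $C$, put
$$H(x\mid C)=\inf\{\operatorname{size}S:\ x\in S,\ S\text{ definable from }\delta,C\}.$$
We use this only when it is finite. Enlarging $C$ cannot increase it. A finite tuple of parameters, the *base*, is silently included in every condition. Functions are always definable from the base.

**Lemma 2.1.**

(a) $H(x,y\mid C)=H(x\mid C)+H(y\mid x,C)$.

(b) *A nonempty $C$-definable set $S$ has an element $x$ with $H(x\mid C)=\operatorname{size}S$.*

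(c) *Given $x,B,C$, there is $x'$ in the same $C$-definable sets as $x$, with $H(x'\mid B,C)=H(x\mid C)$.*

*Proof.* (a) Suppose $x\in S$, $y\in S_x$ and $\#S_x\le\delta^{-q}$, with $q$ rational. The definable set of pairs having these three properties has at most $\delta^{-q}\#S$ elements. Conversely, suppose $(x,y)\in S$ and $q<H(y\mid x,C)$. Then $x$ is one of at most $\delta^q\#S$ points over which the fibre of $S$ has at least $\delta^{-q}$ elements.

(b), (c) There are countably many definable sets, and no set is covered by finitely many sets of smaller size. Apply saturation. ∎

So the usual Shannon calculus holds exactly. We say that $y$ *determines* $x$ if $H(x\mid y)=0$. Variables are *independent over $C$* if their entropies given $C$ add. An *independent copy of $x$ over $C$* is an $x'$ as in (c), where $B$ contains everything chosen earlier. The tuples $(x,C)$ and $(x',C)$ satisfy the same first-order statements and the same entropy identities.

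For a number, vector or matrix $x$, let $\operatorname{ord}x$ be the standard part of $\log_\delta|x|$. Let $\mathcal O$ be the ring of numbers of order $\ge0$. Call $x$ a *unit* if $\operatorname{ord}x=0$, and write $x\equiv y$ if $\operatorname{ord}(x-y)>0$. A *projection of rank $m$* is a matrix over $\mathcal O$ with $m$ rows and an $m\times m$ minor that is a unit.

We round each scale $\delta^r$ to a power of two. Such a scale has entropy zero, so it can be added to the base freely. Write $[x]_r$ for $x$ rounded down to the $\delta^r$-grid. For $x,y\in\mathcal O^N$:

* $H([x]_0)=0$, and $H([x]_{r'}\mid[x]_r)\le N(r'-r)$ for $r\le r'$. So entropies are Lipschitz in the scales, and identities need only be checked at rational scales.
* If $\operatorname{ord}(x-y)\ge r$, then $[x]_r$ and $[y]_r$ determine each other.
* Sums, products and quotients by units are determined at precision $r$ by their inputs at precision $r$.

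Define
$$\dim(x\mid y)=\liminf_{r\downarrow0}\frac{H([x]_r\mid[y]_r)}r,$$
and define $\dim x$ in the same way with no condition. If $\dim x>0$, then $x$ is a unit. We say that $x$ has *slope* $\chi$ if $H([x]_r)=\chi r$ for all small $r$.

Finally, put $x^{(u)}=\delta^{-u}(x-[x]_u)$. It is always considered with $[x]_u$ added to the base. If $x$ has slope $\chi$, so does $x^{(u)}$ for small $u$.

## 3. Additive lemmas

In this section all variables have entries in $\mathcal O$. Linear maps $T$ have entries in $\mathcal O$ and belong to the base. The notation $Ab$ stands for a scalar multiple or a dot product.

**Definition.** $Z$ **absorbs** $Ab$ if, for some $\epsilon>0$, each of the triples
$$([Z]_\epsilon,[A]_\epsilon,[b]_\epsilon),\qquad([Z+Ab]_\epsilon,[A]_\epsilon,[b]_\epsilon)$$
is independent. It **weakly absorbs** $Ab$ if the first triple is independent and $[b]_\epsilon$ is independent of $([Z+Ab]_\epsilon,[A]_\epsilon)$.

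Absorption implies $H([Z+Ab]_\epsilon)=H([Z]_\epsilon)$. It is symmetric in $A$ and $b$, passes to smaller $\epsilon$, and depends only on $\equiv$-classes. By the chain rule it also survives:

* applying a linear map to both $Z$ and $Ab$;
* adding to the base a function of $[A]_\epsilon$, or a function of $[b]_\epsilon$;
* adding $[TZ]_\epsilon$ to the base, when $\operatorname{ord}T(Ab)\ge\epsilon$.

Before taking copies, we always round $Z,A,b$ at precision $\epsilon$.

**Lemma 3.1.** *Let $Z_1$ be a scalar and let $b,c$ be scalar units. If $(Z_0,Z_1)$ absorbs $(0,cb)$, then*
$$\dim(Z_1\mid Z_0)\ge\min(1,\dim b+\dim c).$$
*In particular, the same bound holds for $\dim(Z\mid TZ)$ if $Z$ absorbs $cb$, the scalar $c$ and vector $b$ are units, and $T$ is a projection with one-dimensional kernel and $Tb\equiv0$.*

*Proof.* Fix a small $r$. Add $[Z_0]_r$ to the base, replace $\delta$ by $\delta^r$, and round to the new grid. Then $x=Z_1$, $b$ and $c$ are independent, and $W=[x+cb]_1$ satisfies $H(W)=H(x)$. Hence
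$$H(x)\ge H(W\mid x,c)=H(b),$$
and likewise $H(x)\ge H(c)$. This settles the case where $\dim b$ or $\dim c$ vanishes.

Otherwise fix $0<\beta<\dim b$ and $0<\gamma<\dim c$. If $r$ was small enough, then $H([b]_u)\ge\beta u$ and $H([c]_u)\ge\gamma u$ for $u\le1$. Suppose that $H(x)<\alpha<\min(1,\beta+\gamma)$. After multiplying by signs and powers of two of order zero, and translating $x$, we may assume $x,b\in[0,1]$ and $c\in[1,2]$.

For a small rational $\zeta>0$, choose definable sets $\mathsf A\ni x$, $\mathsf B\ni b$, $\mathsf C\ni c$ and $\mathsf W\ni W$ whose sizes exceed the corresponding entropies by less than $\zeta$. Using $H(b\mid[b]_u)\le H(b)-\beta u$ for $u\in\zeta\mathbb N\cap[0,1]$, shrink $\mathsf B$ to a definable $(\delta,\beta,\delta^{-3\zeta})$-set containing $b$. Do the same for $\mathsf C$.

The definable set of triples in $\mathsf A\times\mathsf B\times\mathsf C$ with $[x+cb]_1\in\mathsf W$ contains our independent triple, so it has density at least $\delta^{4\zeta}$. Thus a $\delta^{5\zeta}$ fraction of $\mathsf C$ has fibres of density at least $\delta^{5\zeta}$. The ABC theorem, applied to this part of $\mathsf C$, gives $\#\mathsf W\gtrsim\delta^{-\theta}\#\mathsf A$. This is false when $\zeta\ll\theta$. ∎

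**Lemma 3.2 (differencing).** *Suppose $Z$ weakly absorbs $Ab$ at precision $\epsilon$.*

(a) *Let $0\le u<\epsilon$, and let $q$ be a function of $b$ that includes $[b]_u$. There is a copy $b'$ of $b$ over $(A,q)$, independent of $(Z,A,b)$ over $q$, such that $Z^{(u)}$ absorbs $Ab^*$, where $b^*=\delta^{-u}(b-b')$. Moreover $H([b^*]_r)\ge H([b]_{u+r}\mid q)$ for small $r$.*

(b) *Suppose $H([b]_r\mid[Tb]_r)>\beta r$, where $\beta\ge0$ and $r\le\epsilon$. Then we can arrange $u<r$, $Tb^*\equiv0$ and $\dim b^*>\beta$.*

The hypothesis of (b) holds for arbitrarily small $r$ if $\dim b-\dim Tb>\beta$.

*Proof.* (a) Put $W=[Z+Ab]_\epsilon$, and let $(Z',b')$ be an independent copy of $(Z,b)$ over $(A,W,q)$. Then
$$H(b'\mid Z,A,b)=H(b\mid A,W,q)=H(b\mid q).$$
This gives the stated independence of $b'$, and shows that $Z$, $A$ and $(b,b')$ are independent.

Up to an error of order at least $\epsilon$ we have $Z'=Z+A(b-b')$. Since $H(Z')=H(Z)$, the variables $Z'$, $A$ and $(b,b')$ are independent too. Both $Z$ and $Z'$ determine $[Z]_u$. Condition on it and rescale to obtain the absorption. The last inequality follows by conditioning on $b$.

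(b) Take $\beta'>\beta$ for which the hypothesis still holds. Let $u\in[0,r]$ minimize $H([b]_u\mid[Tb]_r)-\beta'u$. Then $u<r$. Apply (a) with $q=([b]_u,[Tb]_r)$. Minimality gives $\dim b^*\ge\beta'$, and $\operatorname{ord}Tb^*\ge r-u$. ∎

**Lemma 3.3 (dot products).** *Suppose a scalar $Z$ of slope $y<1$ absorbs $A\cdot b$, where $A,b\in\mathcal O^N$ and $A\cdot b$ is a unit.*

(a) *If $N=2$, then $\min(\dim A,\dim b)\le y$.*

(b) *There are four mutually independent copies $A^i$ of $A$ with*
$$\dim(A^1-A^2-A^3+A^4)+\dim b\le N-1+y .$$

*Proof.* Call any pair $(A,b)$ *admissible* if some scalar of slope $y$ absorbs $A\cdot b$. For such a pair write $A=(A_1,\bar A)$ and $b=(b_1,\bar b)$. Split
$$\dim A=\alpha+\bar\alpha,\quad\dim b=\beta+\bar\beta,\qquad\text{where }\bar\alpha=\dim\bar A,\quad\beta=\dim b_1 .$$
Then $\alpha,\beta\in[0,1]$, and we have two facts.

1. *If $\alpha>0$ and $b_1$ is a unit, then $\alpha+\beta\le y$.* Indeed, for any $\zeta>0$, Lemma 3.2(b) replaces $A$ by $A^*\equiv(A_1^*,0)$ with $\dim A_1^*>\max(0,\alpha-\zeta)$. Apply Lemma 3.1.
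2. *If $\bar\beta>0$, then for any $\zeta>0$ there is an admissible pair $(\bar A,\bar b^*)$ in $\mathcal O^{N-1}$ with $\dim\bar b^*>\bar\beta-\zeta$.* This is Lemma 3.2(b) with $Tb=b_1$.

By the first fact, $\alpha+\beta\le1$ always. By the second fact and induction on $N$, every admissible pair satisfies $\bar\alpha+\bar\beta\le N-1$, and hence $\dim A+\dim b\le N$.

Now return to the given pair. Add to the base an independent copy $\hat A$ of $A$ over $(Z,b)$. It is independent of $(Z,A,b)$, so the hypotheses persist. The number $\hat A\cdot b$ is a unit, and
$$H([\hat A\cdot b]_r)=H([Z+\hat A\cdot b]_r\mid Z)\le yr$$
for small $r$. Make dual changes of coordinates in $A$ and $b$, invertible over $\mathcal O$, so that $b_1=\hat A\cdot b$. Then $\beta\le y$, so the first fact gives $\alpha+\beta\le y$ for every admissible pair with this $b$.

(a) If $\bar\alpha=0$ or $\bar\beta=0$, we are done. Otherwise the second fact and Lemma 3.1 give $\bar\alpha+\bar\beta\le y$. Then $\dim A+\dim b\le2y$.

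(b) Apply Lemma 3.2(a) twice to the factor $A$, with $u=0$. This makes $(A^1-A^2-A^3+A^4,\,b)$ admissible. For this pair, $\alpha+\beta\le y$ and $\bar\alpha+\bar\beta\le N-1$. ∎

**Lemma 3.4 (linearity).** *Let $\varphi$ be a scalar of slope $\gamma>0$. Suppose $Z\in\mathcal O^2$ has slope less than $1+\gamma$ and absorbs $\varphi A$. If $A_1$ is a unit and $\dim A>1-\gamma$, then $A_2/A_1$ has slope $0$.*

*Proof.* Add to the base an independent copy $\hat A$ of $A$ over $(Z,\varphi)$, and put $Tx=x_2-(\hat A_2/\hat A_1)x_1$. If $TA\equiv0$, then for small $r$ the value $[A_2/A_1]_r$ is both determined by $\hat A$ and independent of it. So it has entropy zero, as required.

Suppose instead that $TA$ is a unit. Put $\alpha=\min(\dim TA,1-\gamma)$. For *every* small $u$, Lemma 3.2(a), applied to $\varphi$ with $q=[\varphi]_u$, shows that $Z^{(u)}$ absorbs $\varphi^*A$ with $\dim\varphi^*\ge\gamma$. By Lemma 3.1,
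$$\dim TZ^{(u)}\ge\gamma+\alpha .$$
We claim that for *some* small $u$,
$$\dim(Z^{(u)}\mid TZ^{(u)})\ge1-\alpha .$$
If $\alpha=1-\gamma$, take $u=0$ and apply Lemma 3.1 to $\varphi\hat A$, which $Z$ absorbs. Otherwise $\dim A-\dim TA>1-\gamma-\alpha>0$. Apply Lemma 3.2(b) to $A$, and then Lemma 3.1.

Adding the two inequalities shows that the slope of $Z$ is at least $1+\gamma$, a contradiction. ∎

The last lemma is needed only for (F).

**Lemma 3.5.** *Suppose $Z\in\mathcal O^2$ has slope $\chi<2$ and absorbs $cb$, where $c$ is a scalar. For rational $\theta\in(0,1)$ and small $r$, there is a line $\lambda$, which is a function of $[b]_r$ and passes within $\delta^r$ of it, such that*
$$H(\lambda)\le(1+2\theta)r-H([c]_r).$$

*Proof.* Replace $\delta$ by $\delta^r$ and round. Take $\zeta\ll\theta(2-\chi)$. Choose definable sets $\mathsf Z\ni Z$, $\mathsf W\ni[Z+cb]_1$, $\mathsf B\ni b$ and $\mathsf C\ni c$ of grid points of norm at most $\delta^{-\zeta}$, with sizes exceeding the entropies by less than $\zeta$. Since $Z$ has slope $\chi$, we may assume that each $\delta^{1-\theta}$-ball contains $O(\delta^{-\chi\theta-\zeta})$ points of $\mathsf Z$.

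Put $m=\delta^{1+2\theta}\#\mathsf B\,\#\mathsf C$. As long as the $\delta$-neighbourhood of some line contains at least $m$ remaining points of $\mathsf B$, remove those points. This uses at most $\delta^{-1-2\theta}/\#\mathsf C$ lines. So we are done unless $b$ lies in the remainder $\mathsf B_0$.

Suppose it does. Take a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $B(0,2)$ and $\hat\psi$ supported in $B(0,1)$. Since $Z,c,b$ are independent,
$$\Sigma:=\sum_{\mathsf Z\times\mathsf W\times\mathsf C\times\mathsf B_0}\psi\Big(\frac{Z+cb-W}\delta\Big)\ge\delta^{O(\zeta)}\Pi,\qquad\Pi:=\delta^{-\chi}\#\mathsf B\,\#\mathsf C .$$
With $e(x)=e^{2\pi ix}$, Fourier inversion gives $\Sigma=\int\hat\psi\,F_{\mathsf Z}\overline{F_{\mathsf W}}\,S\,d\omega$, where
$$F_{\mathsf Z}(\omega)=\sum_{\mathsf Z}e(\omega\cdot Z/\delta),\qquad S(\omega)=\sum_{\mathsf C\times\mathsf B_0}e(c\,\omega\cdot b/\delta).$$
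By Plancherel, $\int_{|\omega|\le1}|F|^2\lesssim\delta^{-\chi-\zeta}$ for $F=F_{\mathsf Z},F_{\mathsf W}$. Counting pairs of $\mathsf Z$ at distance $O(\delta^{1-\theta})$ gives
$$\int_{|\omega|\le\delta^\theta}|F_{\mathsf Z}|^2\lesssim\delta^{(2-\chi)\theta-\chi-2\zeta}.$$
So the region $|\omega|\le\delta^\theta$ contributes at most $\delta^{(2-\chi)\theta/2-O(\zeta)}\Pi$.

For $\delta^\theta\le|\omega|\le1$, apply Cauchy–Schwarz in $c$ and extend the sum over $c/\delta$ to a smooth sum over integers:
$$|S(\omega)|^2\lesssim\#\mathsf C\;\delta^{-1-\zeta}\,\#\{(b,b')\in\mathsf B_0^2:\operatorname{dist}(\omega\cdot(b-b'),\mathbb Z)\le\delta\}.$$
For each $b$, the possible $b'$ lie in $O(\delta^{-\theta-\zeta})$ strips of width $\delta$, each containing fewer than $m$ points. Hence $|S|^2\lesssim\delta^{\theta-2\zeta}(\#\mathsf B\,\#\mathsf C)^2$, and this region contributes at most $\delta^{\theta/2-O(\zeta)}\Pi$. Together these contradict the lower bound on $\Sigma$. ∎

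## 4. Reduction to a self-similar configuration

A **system** consists of $\delta$, a base, and $\delta$-grid points $L=(p,v)\in\mathcal O^{2n}$ and $\tau=(z,\dots)\in\mathcal O^N$, such that $L$ lies in a definable $(t,\delta^{-o(1)})$-sticky set. We call $z$ the time. The other coordinates of $\tau$ will record a grain direction. Put
$$X=p+zv .$$
The **multiplicity** is $H(L\mid[X]_1,\tau)$. A system is a **configuration** if $\tau$ is independent of $L$ and $H([z]_r)\ge sr$ for $0\le r\le1$.

For every projection $P$ of rank $n-k$, and $0\le r\le r'\le1$, stickiness gives
$$H([L]_{r'}\mid[L]_r,P,[Pp]_{r'},[Pv]_{r'})\le kt(r'-r).\tag{4.1}$$

The **window** $[r,r']$ of a system is obtained by adding $[L]_r$ to the base, replacing $L$ by $L^{(r)}$ and $\delta$ by $\delta^{r'-r}$, and rounding the new $L$ and $\tau$ to the new grid. It is again a system.

The **profile** of a system is the countable family of numbers $H(F)$. Here $F$ runs over finite tuples of roundings $[Q(L,\tau)]_r$, with $Q$ an integer polynomial and $r\in[0,1]$ rational.

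**Lemma 4.1 (limits).** *Every sequence of systems with the same $n,N,t$ has a subsequence whose profiles converge to the profile of a system.*

*Proof.* Pass to a subsequence along which $H(F)\to h_F$ for every $F$, and $H(L,\tau)\to h$. Fix $\zeta>0$ and finitely many $F$. In a late enough system, $(L,\tau)$ lies in a set $S$ of grid points of norm at most $\delta^{-\zeta}$ with these properties:

* $\delta<\zeta$, and the $L$-coordinates of $S$ form a $(t,\delta^{-\zeta})$-sticky set;
* $\#S\ge\delta^{-h+\zeta}$ and $\#F(S)\le\delta^{-h_F-\zeta}$;
* each fibre of $F$ on $S$ has at most $\delta^{-h+h_F-\zeta}$ elements.

By saturation, one pair $(\delta,S)$ has these properties for all $F$ and all rational $\zeta>0$. Take $S$ as the base and choose $(L,\tau)\in S$ by Lemma 2.1(b). Then $H(L,\tau)\ge h$, $H(F)\le h_F$ and $H(L,\tau\mid F)\le h-h_F$. The chain rule forces equality. ∎

**Lemma 4.2.** *If Theorem 2 fails, there is a configuration of multiplicity greater than $\kappa_0$.*

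*Proof.* A sequence of counterexamples with $\eta,\delta\to0$ is one object of the ultrapower. Put it in the base. By Lemma 2.1(b), choose a pair $(L,\mathbf y)$ of full entropy among those with $\mathbf y\in Y(L)$. Let $\tau=z$ be the last coordinate of $\mathbf y$. The multiplicity is $H(L\mid\mathbf y)\ge\kappa_0+\varepsilon$.

Let $m$ be the standard part of $\log_{1/\delta}M$. The hypotheses give $H(\mathbf y\mid L)\ge m$ and $H(\mathbf y\mid L,[z]_r)\le m-sr$. So $H([z]_r\mid L)\ge sr$. This inequality passes to windows.

It remains to make $z$ independent of $L$. Let $\kappa_j$ and $I_j$ be the multiplicity and the mutual information $H(z)-H(z\mid L)$ of the window $[(j-1)/J,j/J]$, for $1\le j\le J$, measured in that window's units. By the chain rule, the $\kappa_j$ have average at least $\kappa_0+\varepsilon$, and $\sum I_j\le1$. So some window satisfies
$$\kappa_j-\sqrt J\,I_j\ge\kappa_0+\varepsilon-J^{-1/2}.$$
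Since $\kappa_j\le2n$, it has $I_j=O(J^{-1/2})$. Let $J\to\infty$ and apply Lemma 4.1. ∎

An **observable** is a linear function $\Lambda L$ whose coefficients are integer polynomials in $\tau$. We often name it by its value, such as $X$. In a configuration, put
$$m_\Lambda(r,r')=H([L]_{r'}\mid[L]_r,[\Lambda L]_{r'},\tau).$$
The chain rule gives $m_\Lambda(r,r'')\le m_\Lambda(r,r')+m_\Lambda(r',r'')$. Passing to a window only rescales $m_\Lambda$, because the discarded digits of $\tau$ are independent of $L$.

Call $\Lambda$ **tight**, with constant $\mu$, if $m_\Lambda(r,r')=\mu(r'-r)$ for all $0\le r\le r'\le1$. Tightness and its constant are preserved by windows and limits.

**Lemma 4.3.** *Every configuration has a limit of windows in which a given $\Lambda$ is tight, with constant at least the original $m_\Lambda(0,1)$.*

*Proof.* Let $\mu=\sup m_\Lambda(r,r')/(r'-r)$, and take a limit of windows approaching the supremum. In the limit, $m_\Lambda(r,r')\le\mu(r'-r)$ and $m_\Lambda(0,1)=\mu$. Subadditivity forces equality everywhere. ∎

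Suppose from now on that some configuration has multiplicity greater than $\kappa_0$. We will reach a contradiction. By Lemma 4.3 and (4.1), we may assume:

* $X$ is tight, with constant $\kappa>\kappa_0$;
* the zero observable is tight, with constant $D\le nt$, so that $H([L]_r)=Dr$.

Call any configuration with these two properties, and these values of $\kappa$ and $D$, **good**.

In a good configuration, the **rate** of a tight observable is $y=D-\mu$. The rate of $X$ is $\chi:=D-\kappa$. Tightness gives
$$H([\Lambda L]_{r'}\mid[L]_r,\tau)=H([\Lambda L]_{r'}\mid[\Lambda L]_r,\tau)=y(r'-r).\tag{4.2}$$
Indeed, the first entropy is $D(r'-r)-m_\Lambda(r,r')$, and the case $r=0$ then evaluates the second. Taking $r'=1$ shows that $[L]_r$ and $[\Lambda L]_1$ are independent over $([\Lambda L]_r,\tau)$. Equivalently,
$$H([L]_r\mid[\Lambda L]_1,\tau)=H([L]_r\mid[\Lambda L]_r,\tau)=\mu r.\tag{4.3}$$

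To find grains, we minimize the entropy of a projection of $X$. Define
$$y_m=\inf\frac{H([PX]_{r'}\mid[L]_r,\tau,P)}{r'-r}.$$
The infimum is over all good configurations, all windows, and all projections $P$ of rank $m$ such that $(\tau,P)$ is independent of $L$ over $[L]_r$. Note that $y_0=0$.

**Lemma 4.4.** *There is a good configuration with $\tau=(z,P)$, where $P=(*\mid I_m)$, in which $PX$ is tight with rate $y_m$. Any finitely many other observables may be assumed tight as well.*

*Proof.* Take windows approaching the infimum. Bring $P$ to the stated form by row operations and a permutation of coordinates, and use $(z,P)$ as the new $\tau$. By the independence assumption, these windows are good configurations. Apply Lemma 4.1 and then Lemma 4.3. The resulting rate is at most $y_m$, and hence equals it. ∎

## 5. Two lines at two times

Fix a good configuration, a number $0<s'<s$, and a small $\eta>0$. (The $\eta$ of §1 plays no further role.)

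**The second time.** Let $\rho\in[\eta,1]$ minimize $H([z]_\rho\mid[\tau]_\eta)-s'\rho$, and put $\sigma=([\tau]_\eta,[z]_\rho)$. The minimum is negative and at least $(s-s')\rho-N\eta$. So $\rho$ and $H(\sigma)$ tend to $0$ with $\eta$, and we take $\eta$ small enough that $\rho<1/4$. By minimality,
$$H([z]_{\rho+r}\mid\sigma)\ge s'r\qquad(0\le r\le1-\rho).$$

Let $\tau'$ be an independent copy of $\tau$ over $(\sigma,L)$. Then $(\tau,\tau')$ is independent of $L$. For a matrix $\Lambda$ depending on $\tau$, write $\Lambda'$ for its value at $\tau'$. Put
$$h=z'-z,\qquad w=\delta^{-\rho}h .$$
Over either $(\tau,L)$ or $(\tau',L)$, we have $H([w]_r)\ge s'r$ for small $r$. In particular $w$ is a unit.

**The second line.** Let $K$ and $\Lambda$ be tight observables with $\Lambda=QK$ for some matrix $Q$ over $\mathcal O$. Let $y$ be the rate of $\Lambda$. Let $L'$ be an independent copy of $L$ over $(\tau,\tau',[KL]_1)$, and put $\Delta=L'-L$. Thus $\operatorname{ord}K\Delta\ge1$. We write $\Delta X$, $\Delta v$, and so on, for the values of observables on $\Delta$ at time $\tau$.

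Suppose that $\eta\le R\le1/2$ and $\operatorname{ord}\Lambda'\Delta\ge R$. Put
$$Z=\Lambda'L^{(R)},\qquad g=\delta^{-R}\Lambda'\Delta .$$
The two lines have the same value of $\Lambda$ at time $\tau$, and $g$ is their rescaled discrepancy at time $\tau'$. The next lemma says that adding $g$ to $Z$ costs no entropy.

**Lemma 5.1.** *Put $G=(\tau,\tau',[L]_R,[L']_R)$.*

(a) *$L$, $\tau'$ and $[L']_R$ are independent over $(\tau,[L]_R)$.*

(b) *$[L']_\eta$ is independent of $(L,\tau,\tau')$ over $(\sigma,[L]_\eta)$.*

(c) *For $r\le\eta$, each of the following equals $yr$:*
$$H([Z]_r\mid\sigma,[L]_R),\quad H([Z]_r\mid G),\quad H([Z+g]_r\mid G),\quad H([Z+g]_r\mid\tau',[L]_R).$$

*Proof.* (a) Let $\mu$ be the constant of $K$. By (4.3),
$$H([L']_R\mid L,\tau,\tau')=H([L]_R\mid[KL]_1,\tau)=\mu R .$$
The pair $(\tau,[L]_R)$ determines $[KL']_R$, so (4.3) also gives $H([L']_R\mid\tau,[L]_R)\le\mu R$. Together with the independence of $(\tau,\tau')$ and $L$, this proves (a).

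(b) Repeat this with $(\eta,\sigma)$ in place of $(R,\tau)$. This is valid because $(\sigma,[L]_\eta)$ determines $[KL]_\eta$, and because independence of $\tau$ and $L$ gives $H([L]_\eta\mid[KL]_\eta,\sigma)=\mu\eta$.

(c) The pair $(\sigma,L)$ determines $[Z]_r$. By (a), $L$ is independent of $G$ over $[L]_R$. So the first two entropies equal $H([Z]_r\mid\tau',[L]_R)$, which is $yr$ by (4.2).

Next, $\operatorname{ord}\Lambda\Delta\ge1$ and $\operatorname{ord}(\Lambda'-\Lambda)\ge\eta$. Hence $G$ determines $[g]_r$, and the third entropy equals the second.

Finally, $Z+g=\delta^{-R}(\Lambda'L'-\Lambda'[L]_R)$ has entries in $\mathcal O$. So $(\tau',[L]_R)$ determines $[\Lambda'L']_R$. Since $(L',\tau')$ is a copy of $(L,\tau)$, the second equality in (4.2) bounds the fourth entropy by $yr$. It is also at least the third. ∎

**Corollary 5.2.** *Add $(\tau',[L]_R)$ to the base. Then $Z$ has slope $y$, $\dim w\ge s'$, and the following hold.*

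(a) *If $g\equiv Ab$, where $A$ is a function of $\tau$ with entries in $\mathcal O$ and $b=\Gamma\Delta$ for an observable $\Gamma$, then $Z$ absorbs $Ab$.*

(b) *If $(K,\Gamma)$ is tight, then $\Gamma\Delta$ has slope $\operatorname{rate}(K,\Gamma)-\operatorname{rate}(K)$.*

(c) *Suppose $\Lambda L=PX$, where $P$ is a projection of rank $m$. Let $T$ be a projection with one-dimensional kernel that is determined by $G$. If $\dim(Z^{(u)}\mid TZ^{(u)})\ge\alpha$ for some $u<\eta$, over a larger base containing $T$, then $y_{m-1}\le y-\alpha$.*

*Proof.* Part (a) follows from Lemma 5.1(b) and (c). For (b), Lemma 5.1(b) and (4.3) give
$$H([\Gamma\Delta]_r)=H([\Gamma L']_r\mid L,\tau,\tau')=(\operatorname{rate}(K,\Gamma)-\operatorname{rate}(K))\,r\qquad(r\le\eta).$$
In (c) we have $H([TZ^{(u)}]_r\mid T)\le(y-\alpha+o(1))r$ as $r\to0$. In the definition of $y_{m-1}$, use the configuration $(L,\tau')$, the window $[R+u,R+u+r]$, and the projection $TP'$. The required independence follows from Lemma 5.1(a). ∎

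## 6. Grains

In this section each application of Corollary 5.2 is made over the base stated there, and we let $s'\uparrow s$ at the end of each proof.

**Proposition 6.1.**

(a) $y_{n-1}\le\chi-s$.

(b) *If $n=2$ and $\chi<2$, then $y_1\le\chi-\min(1,\kappa+2s-1)$.*

*Proof.* Take $K=\Lambda=X$ and $R=\rho$. Then $g\equiv w\,\Delta v$. So $Z$ has slope $\chi$ and absorbs $w\,\Delta v$. The observable $(X,v)$ determines $L$, so it is tight with rate $D$. Hence $\Delta v$ has slope $\kappa>0$, and is a unit.

(a) Add $[\Delta v]_\eta$ to the base, and let $T$ be a projection whose kernel it spans. Lemma 3.1 gives $\dim(Z\mid TZ)\ge s'$. Apply Corollary 5.2(c).

(b) If $\kappa+s\le1$, this follows from (a). Otherwise choose $s',\theta$ so that $\beta:=\kappa+s'-1-3\theta>0$. Lemma 3.5 gives a line $\lambda$ with $H([\Delta v]_r\mid\lambda)>\beta r$. Add $\lambda$ to the base and let $T$ be its unit normal, so that $[T\Delta v]_r$ has entropy zero. By Lemmas 3.2(b) and 3.1,
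$$\dim(Z^{(u)}\mid TZ^{(u)})\ge\min(1,s'+\beta)$$
for some small $u$. Apply Corollary 5.2(c) and let $\theta\to0$. ∎

Now let $n\ge2$, and take the configuration of Lemma 4.4 with $m=n-1$. Write $P=(-f\mid I)$, so that the grain direction is $(1,f)$. Put
$$x=X_1,\qquad\xi=Pv,\qquad y=y_{n-1},\qquad a=\chi-y .$$
The number $a$ is the dimension of a grain. Since $X$ is equivalent to $(PX,x)$, Proposition 6.1 gives $s\le a\le1$.

We may assume that $(X,\xi)$ and each $(X,\xi_i)$ are tight. Let $\gamma\in[0,\kappa]$ be the constant of $(X,\xi)$, so that its rate is $\chi+\kappa-\gamma$. Thus $\gamma$ measures the lines through a point whose directions differ along the grain.

When $K=(X,\xi)$, put $\varphi=\Delta v_1$. Up to errors of order at least $1$,
$$\Delta X=0,\qquad\Delta v=\varphi\,(1,f).\tag{6.1}$$
By Corollary 5.2(b), $\varphi$ has slope $\gamma$.

**Proposition 6.2.**

(a) $a\ge\min(1,s+\gamma)$.

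(b) *If $\gamma<\kappa$, then $y_{n-2}\le y-s$. If also $n=2$, then $y\ge\min(1,s+\kappa-\gamma)$.*

*Proof.* (a) We may assume $\gamma>0$. Take $K=(X,\xi)$, $\Lambda=X$ and $R=\rho$. By (6.1), $Z$ absorbs $w\varphi\,(1,f')$. By (4.2), $\dim(Z\mid P'Z)=a$. Apply Lemma 3.1.

(b) Take $K=X$, $\Lambda=PX$ and $R=\rho$. Then $Z$ has slope $y$ and absorbs $w\,\Delta\xi$, where $\Delta\xi$ has slope $\kappa-\gamma>0$. The first claim follows exactly as in Proposition 6.1(a). The second is Lemma 3.1. ∎

**Proposition 6.3.** *Put $\nu=\min(1,s+\gamma)$. Suppose that $\kappa<2\gamma$ and $t<\gamma+\nu$, and that either*

(i) *$s+\gamma>1$, or*

(ii) *$n=2$ and $y<s$.*

*Then $y_{n-2}\le y-\nu$.*

*Proof.* Choose $s'$ so close to $s$ that the hypotheses still hold with $s'$ and $\nu'=\min(1,s'+\gamma)$. Put $d=f-f'$, so that $\operatorname{ord}d\ge\eta$. Take $K=(PX,x,\xi)$, which is equivalent to $(X,\xi)$. By (6.1), up to an error of order at least $1$,
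$$K'\Delta=\varphi\,(hd,\ h,\ d).\tag{6.2}$$

*Step 1: $\operatorname{ord}d=\rho$.* Take $\Lambda=K$ and $R=\min(\rho,\operatorname{ord}d)$. Then $Z=(Z_P,Z_x,Z_\xi)$ absorbs $\varphi\,\delta^{-R}(0,h,d)$.

Suppose $\operatorname{ord}d<\rho$. Lemma 3.1 gives $\dim(Z_\xi\mid Z_P,Z_x)\ge\gamma$. But by (4.2) this dimension is $\kappa-\gamma<\gamma$.

Suppose $\operatorname{ord}d>\rho$. Lemma 3.1 gives $\dim(Z_x\mid Z_P,Z_\xi)\ge\nu'$. Since $K$ has constant $\gamma$,
$$\dim(L^{(R)}\mid Z_P,Z_\xi)\ge\nu'+\gamma>t .$$
This contradicts (4.1) with $k=1$, because $(PX,Pv)$ and $z$ determine $(Pp,Pv)$.

So $R=\rho$, and $A=\delta^{-\rho}d$ is a unit.

*Step 2: $A/w$ has slope $0$ over $(\tau',[L]_\rho)$.* In other words, the grain direction turns linearly with time.

In case (i), add $[Z_P]_\eta$ to the base. It is independent of $\tau$, so this does not affect the claim. Fix a coordinate $i$. By (4.2) and (4.3), the pair $(Z_x,Z_{\xi_i})$ has slope
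$$\operatorname{rate}(X,\xi_i)-y\le a+\kappa-\gamma<1+\gamma .$$
It absorbs $\varphi\,(w,A_i)$, and $\dim w>1-\gamma$. By Lemma 3.4, $A_i/w$ has slope $0$.

In case (ii), take a new second line, with $K=\Lambda=PX$ and $R=\rho$. Up to an error of order at least $1$,
$$\Lambda'\Delta=h\,\Delta\xi+d\,\Delta x+hd\,\Delta v_1 .$$
So a scalar of slope $y<1$ absorbs $(w,A)\cdot(\Delta\xi,\Delta x)$. Here $\dim w\ge s'>y$ and $\dim\Delta x=a>y$. By Lemma 3.3(a), the dot product is not a unit. Thus $A/w\equiv-\Delta\xi/\Delta x$. The two sides are independent at small precision, so both have slope $0$.

*Step 3.* Return to $K=(PX,x,\xi)$, and take $\Lambda=PX$ and $R=2\rho$. By Step 2, $e=[A/w]_r$ has entropy zero for some $r>0$, so we can add it to the base without changing any entropy. By (6.2), $Z$ absorbs $\varphi w^2e$. Since $w$ is a unit, $\dim w^2=\dim w\ge s'$.

Let $T$ be a projection whose kernel is spanned by $e$. Lemma 3.1 gives $\dim(Z\mid TZ)\ge\nu'$, and Corollary 5.2(c) finishes the proof. ∎

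## 7. Proof of Theorem 2 (F)

Here $n=2$. Since $\kappa>\max(0,t-s,2t-2)$ and $\chi\le2t-\kappa$, we have
$$t<\kappa+s,\qquad\chi<\min(2,\kappa+2s).$$
Proposition 6.1(b) gives $y<1$. By Proposition 6.2(b),
$$\text{either }\gamma=\kappa\quad\text{or}\quad s+\kappa-\gamma\le y<1.\tag{7.1}$$

Suppose $s+\gamma>1$. By (7.1), $\kappa-\gamma\le1-s<\gamma$, and therefore $t<\kappa+s\le\gamma+1$. Since $y_0=0$, Proposition 6.3(i) gives $y\ge1$. This is a contradiction.

Suppose $s+\gamma\le1$. Proposition 6.2(a) gives $y=\chi-a<s+\kappa-\gamma$. By (7.1), $\gamma=\kappa>0$, and so $y<s$. Also $t<\kappa+s=\nu$. Proposition 6.3(ii) gives $y\ge s+\gamma$, again a contradiction. ∎

## 8. Proof of Theorem 2 (K)

Here $s=t=1$. Let $n\le3$ be the least dimension in which some configuration has positive multiplicity. Pass to a good configuration. Then $\chi<n$.

### Step 1: grains of codimension one

If $n=1$, Proposition 6.1(a) gives $0\le\chi-1$, which is false. So $n\in\{2,3\}$. We claim that
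$$y_1\le\chi-(n-1).$$
For $n=2$ this is Proposition 6.1(a). For $n=3$ that proposition gives $y_2\le\chi-1$. Then $y_1\le y_2-1$, by Proposition 6.2(b) if $\gamma<\kappa$, and by Proposition 6.3(i) if $\gamma=\kappa$.

By Lemma 4.4, we may take $\tau=(z,\ell)$ with $\ell=(*,1)$, so that $\Lambda L=\ell\cdot X$ is tight with rate
$$y=\chi-(n-1)<1 .$$
The rate cannot be smaller, because $X$ has only $n-1$ other coordinates.

Fix $s'<1$ with $ns'>n-1+y$, and construct $\tau'$ as in §5. Let $R$ be the largest number in $[\eta,1/2]$ such that $(\tau,\tau',[\Lambda L]_1)$ determines $[\Lambda'L]_R$.

### Step 2: $R=1/2$

Suppose $R<1/2$. Take successive independent copies $L^1,\dots,L^{n-1},L'$ of $L$ over $(\tau,\tau',[\Lambda L]_1,[\Lambda'L]_R)$. The last entry is determined by the others, so each copy is a second line as in §5, with $K=\Lambda$.

The proof of Lemma 5.1(a) shows that $L,\tau',[L^1]_R,\dots,[L^{n-1}]_R,[L']_R$ are independent over $(\tau,[L]_R)$. For this step, add
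$$\tau,\ [L]_R,\ [L^1]_R,\dots,[L^{n-1}]_R$$
to the base. Define $Z$ and $g$ from $L'$ as in §5.

**Coordinates on the grain.** Let $\mathbf x$ and $\mathbf v$ be the position at time $z$ and the velocity of $[L']_R-[L]_R$. Change the last coordinate of $\mathbf x$, by a number of order at least $R$, so that $\ell\cdot\mathbf x=0$. Define $\mathbf x^i,\mathbf v^i$ from $L^i$ in the same way. Since $\operatorname{ord}(\Lambda'-\Lambda)\ge\eta$,
$$g\equiv\delta^{-R}\,\ell'\cdot(\mathbf x+h\mathbf v).$$
For the same reason, if $m^i=\mathbf x^i+h\mathbf v^i$, then $E_i:=\delta^{-R}\,\ell'\cdot m^i$ lies in $\mathcal O$.

By (4.3), each of $\mathbf x^1,\dots,\mathbf x^{n-1},\mathbf x$ has slope $\chi-y=n-1$ over $(\tau,[L]_R)$ and the preceding ones. So no $\mathbf x^i$ is $\equiv$ to a vector in the span of its predecessors. Hence $\det(\mathbf x^1,\dots,\mathbf x^{n-1},e_n)$ is a unit, where $e_n$ is the last basis vector.

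Write $\mathbf x=\sum x_i\mathbf x^i$. Then $x=(x_i)\in\mathcal O^{n-1}$ and $\dim x=n-1$. Put $\mathbf u=\mathbf v-\sum x_i\mathbf v^i$, so that
$$\mathbf x+h\mathbf v=\sum x_im^i+h\mathbf u .$$

**Cramer's rule.** Define polynomials in $h$, of degree at most $n-1$, by
$$Q(h)=\det(m^1,\dots,m^{n-1},\mathbf u),\qquad Q_0(h)=\det(m^1,\dots,m^{n-1},e_n).$$
Here $Q_0(h)\equiv Q_0(0)$ is a unit. So $\mathbf u=(Q/Q_0)e_n+\sum\lambda_im^i$ with $\lambda_i\in\mathcal O$. Since $\ell'\cdot e_n=1$ and $h\sum\lambda_iE_i\equiv0$,
$$g\equiv E\cdot x+\delta^{-R}\,\frac{hQ(h)}{Q_0(h)} .$$
The last term lies in $\mathcal O$, because the other two do. We may therefore replace $Q_0(h)$ by $Q_0(0)$. This gives
$$g\equiv E\cdot x+\sum_{j=1}^nc_jw^j,\tag{8.1}$$
where $E$ and $w$ are functions of $\tau'$, while $x$ and $c$ are functions of $[L']_R$.

Each $c_j$ lies in $\mathcal O$. Otherwise, after dividing by the largest one, we get a polynomial with largest coefficient $1$ whose value at $w$ has positive order. By Lagrange interpolation, $w$ then lies in one of $O(1)$ intervals that depend only on $[L']_R$ and whose lengths have positive order. This contradicts $\dim w\ge s'$ over $[L']_R$.

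**Applying the dot product lemma.** Put
$$A=(E,w,w^2,\dots,w^n),\qquad b=(x,c),$$
both in $\mathcal O^{2n-1}$. By (8.1) and Lemma 5.1(a),(c), the scalar $Z$ has slope $y$ and weakly absorbs $A\cdot b$. By Lemma 3.2(a) with $u=0$, it absorbs $A\cdot(b-b')$, and $\dim(b-b')\ge n-1$.

This dot product is a unit. Indeed, maximality of $R$ gives $H([g]_r\mid\tau')>0$ for every $r>0$. So for small $r>0$,
$$H([A\cdot b']_r\mid A,b)=H([A\cdot b]_r\mid A)>0,$$
which rules out $A\cdot b'\equiv A\cdot b$. Lemma 3.3(b) now gives
$$\dim(A^1-A^2-A^3+A^4)\le(2n-2+y)-(n-1)=n-1+y .\tag{8.2}$$

Up to $\equiv$, the last $n$ coordinates of this sum are $w_1^j-w_2^j-w_3^j+w_4^j$ for $1\le j\le n$. The $w_i$ are independent and have dimension at least $s'$, so their differences are units. The Jacobian in $w_1,\dots,w_n$ is a nonzero constant times a Vandermonde determinant, and is therefore a unit.

By the inverse function theorem, these $n$ coordinates at precision $r$, together with the remaining $w_i$, determine $w_1,\dots,w_n$ at precision $r$. So the left side of (8.2) is at least $ns'>n-1+y$. This contradiction proves that $R=1/2$.

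### Step 3: descent to dimension $n-1$

Return to the original base. We have $\Lambda'L=\ell'\cdot X+h\,\ell'\cdot v$, with $\operatorname{ord}h<1/4$. By Step 2, $(\tau,\tau',[X]_1)$ determines $[\ell'\cdot v]_{1/4}$, and hence also $[\ell'\cdot p]_{1/4}$.

Add $\tau'$ and these two numbers to the base. Replace $\delta$ by $\delta^{1/4}$, delete the last coordinates of $p$ and $v$, keep the time $z$, and round. On each translate of $\ker\ell'\times\ker\ell'$, deleting these coordinates is an affine isomorphism with distortion $\delta^{-o(1)}$. It therefore preserves stickiness, and we obtain a system in dimension $n-1$.

In this system the time is independent of the line. In the old units, its multiplicity is at least
$$H([L]_{1/4}\mid[X]_1,\tau,\tau')=\kappa/4$$
by (4.3). In the new units it is thus at least $\kappa$. Also in the new units, $H([z]_r)\ge r-4H(\sigma)$, where $H(\sigma)$ is the original entropy of $\sigma$.

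Let $\eta\to0$, so that $H(\sigma)\to0$. Lemma 4.1 gives a configuration in dimension $n-1$ with multiplicity at least $\kappa>0$. This contradicts the minimality of $n$, and completes the proofs of Theorems 2 and 1. ∎
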